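\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\newcommand{\R}{\mathbb R}
\newcommand{\cn}{\mathcal N}
\newcommand{\cv}{\mathcal V}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\bg}{{\boldsymbol\gamma}}
\newcommand{\bs}{{\boldsymbol\sigma}}
\newcommand{\bff}{{\boldsymbol f}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\byy}{{\boldsymbol y}}
\newcommand{\bzz}{{\boldsymbol z}}
\newcommand{\bz}{\mathbf 0}
\newcommand{\bone}{\mathbf 1}
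\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Multilinear oscillatory integrals]{A short proof of the higher decay inequalities for multilinear oscillatory integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gilula, Gressman, and Xiao which determines the decay of multilinear oscillatory integrals on $\prod_{j=1}^d L^{p_j}(\R)$, $p_j\ge 2$, in terms of the Newton polyhedron of a nondegenerate analytic phase. Their exponent of the logarithm is recovered as well. The form is written as an average of integrals over one fixed cube, and the estimate then follows from a compactness argument, one integration by parts, and a linear change of variables. No partition of unity, operator van der Corput lemma, or resolution of singularities is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

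Let $d\ge2$, let $\phi(\bx)=\sum_{\ba}c_{\ba}\bx^{\ba}$ be a real-valued analytic function near $\bz\in\R^d$, and let $\chi$ be a smooth cutoff supported close to $\bz$. This article concerns the decay, for large real $\lambda$, of the form
\[
\Lambda(\bff)=\int_{\R^d}e^{i\lambda\phi(\bx)}\chi(\bx)\prod_{j=1}^d f_j(x_j)\,d\bx,
\qquad \bff=(f_1,\dots,f_d)\in\prod_{j=1}^d L^{p_j}(\R).
\]
Terms of $\phi$ involving at most one variable can be absorbed into the $f_j$. We therefore assume that each element of $\supp(\phi)=\{\ba:c_{\ba}\ne0\}$ has two or more nonzero components. We also assume $\phi\not\equiv0$, since otherwise $\Lambda$ does not depend on $\lambda$. With $\R_\ge=[0,\infty)$, the Newton polyhedron of $\phi$ is
\[
\cn(\phi)=\conv\big(\supp(\phi)+\R_\ge^d\big),
\]
and the Newton distance $d_\phi$ is the least $t$ for which $(t,\dots,t)\in\cn(\phi)$.

Varchenko \cite{VAR76} showed that the Newton polyhedron governs scalar oscillatory integrals with nondegenerate phase. Phong and Stein \cite{PS97} proved that it also governs $\Lambda$ on $L^2\times L^2$ when $d=2$. In higher dimensions, $\Lambda$ was studied by Phong, Stein, and Sturm \cite{PSS01} and by Carbery and Wright \cite{CW02}; see also Carbery, Christ, and Wright \cite{CCW99}. The exponents in \cite[Theorem B]{PSS01} satisfy $\sum_j p_j^{-1}=d-1$. Gilula, Gressman, and Xiao \cite{GGX} treated all $p_j\ge2$ under the following hypothesis: for every compact face $F$ of $\cn(\phi)$, the polynomial $\phi_F(\bx)=\sum_{\ba\in F}c_{\ba}\bx^{\ba}$ satisfies
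\begin{equation}\label{nondeg}
\max_{i\ne j}|\partial_i\partial_j\phi_F(\bx)|>0\qquad\text{whenever } x_1\cdots x_d\neq0 .
\end{equation}
Our purpose is to give a simpler proof of their result.

\begin{theorem}[\cite{GGX}]\label{main}
Suppose that $\phi$ satisfies \eqref{nondeg}. There is an $r>0$ such that the following holds for every smooth $\chi$ supported in $[-r,r]^d$. Let $p_1,\dots,p_d\in[2,\infty]$, let $\nu>2$, and put
\[
\bg=\Big(\frac{\nu}{p_1'},\dots,\frac{\nu}{p_d'}\Big),\qquad\text{where } \frac1{p_j}+\frac1{p_j'}=1.
\]
If $\bg\in\cn(\phi)$, then
\begin{equation}\label{maineq}
|\Lambda(\bff)|\lesssim|\lambda|^{-\frac1\nu}\log^m(2+|\lambda|)\prod_{j=1}^d\|f_j\|_{p_j}
\end{equation}
uniformly in $\bff$ and $\lambda\ne0$. Here $m=0$ if $\bg$ is interior to $\cn(\phi)$, and otherwise $m=d-\ell$, where $\ell-1$ is the dimension of the smallest face containing $\bg$.

Conversely, if $\chi(\bz)\ne0$ and \eqref{maineq} holds for some $m\ge0$, then $\bg\in\cn(\phi)$.
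\end{theorem}

The condition $\chi(\bz)\neq0$ in the converse is implicit in \cite{GGX}. When the $p_j$ are finite and $d-\ell>0$, our argument also gives a smaller value of $m$; see Remark \ref{betterlog}. For bounded functions no improvement is possible. This is stated in \cite{GGX}, and we include a direct proof.

\begin{corollary}\label{cor}
Let $\phi$ and $\chi$ be as above, let all $p_j=\infty$, and suppose that $\nu=d_\phi>2$. Then \eqref{maineq} holds with $m=d-\ell$. If $\chi(\bz)\ne0$, it holds with no smaller $m$.
\end{corollary}

We keep the general plan of \cite{GGX}, which grew out of Gilula's real-variable proof of Varchenko's upper bound \cite{GIL18}: bound a mixed derivative from below, deduce a local $L^2$ estimate, and add up the local estimates. Each of the three steps becomes simpler.

\begin{enumerate}
\item The lower bound is proved in \cite{GGX} by an induction on the dimension of the faces, with a hierarchy of constants and a rescaling at every stage. We replace this by one observation: along any sequence tending to $\bz$, after extraction of a subsequence, the monomials comparable to the largest one are exactly those of a compact face.

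\item In \cite{GGX} the domain is cut into orthants, then into dyadic boxes, then into smaller boxes. Two smooth partitions of unity are introduced, so that the operator van der Corput lemma of Phong and Stein \cite{PS94} can supply the local decay exponent $\frac12$. We use the fact that any exponent above $\frac1\nu$ gives the same final result. Such an exponent comes from a single integration by parts with boundary terms. Sharp cutoffs are thus allowed, and the whole decomposition is replaced by the identity \eqref{average}.

\item The optimization over the boxes is replaced by the inequality \eqref{gain}, after which the variables can be integrated out one at a time. The same inequality serves for compact faces, unbounded faces, and the interior.
\end{enumerate}

Several ingredients are classical. Comparison with the vertex monomials appears in Yoshinaga \cite{YOS89} and Greenblatt \cite{GRB10}. The observation in (1) is an elementary form of the correspondence between faces and orbits in toric geometry \cite{FUL93}, although no toric variety is constructed here; compare Xu's recent proof of the scalar bound \cite{XU25}. The local estimate is a weak form of H\"ormander's $T^*T$ argument \cite{HOR73}, and the examples proving the converse are those of \cite{GGX}. For a different way of bounding scalar oscillatory integrals by positive ones, see Greenblatt \cite{GRB22}. The proofs below quote only elementary facts about convex sets.

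\section{Notation and preliminaries}\label{prelim}

For $\bx,\byy\in\R^d$ and $c>0$ we use the following notation:
\begin{itemize}
\item $\bx\byy=(x_1y_1,\dots,x_dy_d)$, $c^{\bx}=(c^{x_1},\dots,c^{x_d})$, and $\bone=(1,\dots,1)$;
\item $|\bx^{\ba}|=\prod_j|x_j|^{\alpha_j}$, also when $\ba$ is not a lattice point;
\item $|\ba|=\alpha_1+\dots+\alpha_d$ for $\ba\in\R^d_\ge$;
\item $U_c=\{\bt\in\R^d:0<|t_j|\le c\text{ for all }j\}$.
\end{itemize}

Write $\cn=\cn(\phi)$. Its vertices form a finite set $\cv\subset\supp(\phi)$, and $\cn=\conv(\cv)+\R^d_\ge$. Recall that a nonempty convex set $F\subset\cn$ is a face exactly when it contains every segment in $\cn$ whose relative interior it meets, and that each point of $\cn$ lies in the relative interior of the smallest face containing it \cite[\S\S18--19]{ROC70}.

For small $\bt$ with nonzero components, define the largest monomial and the rescaled phase by
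\[
M(\bt)=\max_{\ba\in\cv}|\bt^{\ba}|,\qquad
\psi_{\bt}(\byy)=\frac{\phi(\bt\byy)}{M(\bt)}=\sum_{\ba}c_{\ba}\frac{\bt^{\ba}}{M(\bt)}\,\byy^{\ba}.
\]
If $\bt\in U_1$, the function $\ba\mapsto\log|\bt^{\ba}|$ is linear and is nonpositive on $\R^d_\ge$. Hence
\begin{equation}\label{dominate}
|\bt^{\ba}|\le M(\bt)\qquad\text{for all }\ba\in\cn,\ \bt\in U_1.
\end{equation}
Fix $\rho\in(0,1]$ such that the Taylor series converges absolutely to $\phi$ on $[-3\rho,3\rho]^d$. The hypothesis \eqref{nondeg} enters only through the next lemma, a rescaled form of \cite[Lemma 2.1]{GGX}.

\begin{lemma}\label{lower}
If $\phi$ satisfies \eqref{nondeg}, there are $r\in(0,\rho]$ and $K>0$ such that
\[
\max_{i\ne j}|\partial_i\partial_j\psi_{\bt}(\bone)|\ge K\qquad\text{for all }\bt\in U_r.
\]
\end{lemma}

The matching upper bounds need only analyticity.

\begin{lemma}\label{upper}
Let $D=\max_{\ba\in\cv}|\ba|$. For all $\bt\in U_\rho$ and $\ba\in\cn$,
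\begin{equation}\label{coeff}
|\bt^{\ba}|\le\rho^{|\ba|-D}M(\bt).
\end{equation}
Moreover, $\psi_{\bt}$ and its partial derivatives of order at most $3$ are bounded on $[0,2]^d$ by a constant $A$ independent of $\bt\in U_\rho$.
\end{lemma}

\begin{proof}
Applying \eqref{dominate} to $\bt/\rho$ gives $\rho^{-|\ba|}|\bt^{\ba}|\le M(\bt/\rho)\le\rho^{-D}M(\bt)$. Differentiating term by term, we may then take $A=\rho^{-D}\sum_{\ba}|c_{\ba}|\,|\ba|^3(2\rho)^{|\ba|}<\infty$.
\end{proof}

Section \ref{POL} contains the proof of Lemma \ref{lower}. In Section \ref{cube} we estimate the rescaled form on a fixed cube, and in Section \ref{dilations} we integrate the resulting bound in $\bt$. Section \ref{final} combines the two.

\section{Proof of Lemma \ref{lower}}\label{POL}

If the lemma fails, there are $\bt_n\in U_\rho$ with $\bt_n\to\bz$ and $\partial_i\partial_j\psi_{\bt_n}(\bone)\to0$ for all $i\ne j$. The functions
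\[
L_n(\ba)=\log M(\bt_n)-\log|\bt_n^{\ba}|
\]
are affine on $\R^d$ and nonnegative on $\cn$, and each one vanishes at some vertex. Pass to a diagonal subsequence along which this vertex and the vector $\bs\in\{\pm1\}^d$ of signs of $\bt_n$ are constant, and $L_n(\ba)$ converges in $[0,\infty]$ for every $\ba\in\supp(\phi)$. Put
\[
F=\{\ba\in\cn:\ \sup\nolimits_n L_n(\ba)<\infty\}.
\]

The set $F$ is nonempty and convex. If it contains a convex combination, with positive weights, of some points of $\cn$, then it contains each of those points, because $L_n\ge0$ on $\cn$. Thus $F$ is a face. For $\bb\in\cn$ and $\bz\neq\bv\in\R_\ge^d$ we have $L_n(\bb+\bv)\ge-\log|\bt_n^{\bv}|\to\infty$, so $F\subset\conv(\cv)$. It follows that $F=\conv(F\cap\cv)$ is a compact face.

The $L_n$ have finite limits on $F\cap\cv$, hence on the affine hull of $F$. The limit function is affine, so it can be written as $-b-\la\ba,\bu\ra$ with $b\in\R$ and $\bu\in\R^d$. Let $\bx=\bs e^{\bu}$, a point with nonzero components. For $\ba\in\supp(\phi)$,
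\[
\frac{\bt_n^{\ba}}{M(\bt_n)}=\bs^{\ba}e^{-L_n(\ba)}\longrightarrow
\begin{cases}e^b\bx^{\ba}&\text{if }\ba\in F,\\ 0&\text{if }\ba\notin F.\end{cases}
\]
By \eqref{coeff} and dominated convergence, for all $i\neq j$,
\[
0=\lim_{n\to\infty}\partial_i\partial_j\psi_{\bt_n}(\bone)
=\lim_{n\to\infty}\sum_{\ba}\alpha_i\alpha_jc_{\ba}\frac{\bt_n^{\ba}}{M(\bt_n)}
=e^b\,x_ix_j\,\partial_i\partial_j\phi_F(\bx).
\]
This contradicts \eqref{nondeg}. \qed

\section{Single cube estimates}\label{cube}

Let $\delta=K/(2dA)$ and $I=[1,1+\delta]$. Since $K\le A$, we have $\delta<1$.

\begin{lemma}\label{single}
Let $0<\theta<\frac12$. Uniformly in $\bt\in U_r$ and $\mu\in\R$,
\[
\Big|\int_{I^d}e^{i\mu\psi_{\bt}(\byy)}\chi(\bt\byy)\prod_{j=1}^dg_j(y_j)\,d\byy\Big|
\lesssim(1+|\mu|)^{-\theta}\prod_{j=1}^d\|g_j\|_{L^2(I)}.
\]
\end{lemma}

\begin{proof}
Fix $\bt$. By Lemma \ref{lower} we may relabel the variables so that $|\partial_1\partial_2\psi_{\bt}(\bone)|\ge K$. Lemma \ref{upper} and the choice of $\delta$ then give $|\partial_1\partial_2\psi_{\bt}|\ge K/2$ on $I^d$. Freeze $y_3,\dots,y_d$, and write $\psi(u,v)$ and $a(u,v)$ for $\psi_{\bt}(\byy)$ and $\chi(\bt\byy)$ at $(y_1,y_2)=(u,v)$. The operator $Tg(u)=\int_Ie^{i\mu\psi(u,v)}a(u,v)g(v)\,dv$ satisfies
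\[
\|Tg\|_{L^2(I)}^2=\int_{I^2}H(v,w)g(v)\overline{g(w)}\,dv\,dw,
\qquad H(v,w)=\int_Ie^{i\mu h(u)}b(u)\,du,
\]
where $h(u)=\psi(u,v)-\psi(u,w)$ and $b(u)=a(u,v)\overline{a(u,w)}$. The functions $b$ and $b'$ are uniformly bounded, and $|h''|\le A|v-w|$. Also $|h'|\ge\frac K2|v-w|$, because $\partial_1\partial_2\psi$ has constant sign. So for $v\neq w$,
\[
|\mu H(v,w)|=\bigg|\Big[e^{i\mu h}\frac b{h'}\Big]_1^{1+\delta}-\int_Ie^{i\mu h}\Big(\frac{b'}{h'}-\frac{bh''}{(h')^2}\Big)du\bigg|\lesssim\frac1{|v-w|}.
\]
Together with $|H|\lesssim1$, this gives $|H(v,w)|\lesssim(1+|\mu|)^{-2\theta}|v-w|^{-2\theta}$. Since $2\theta<1$ and $2|g(v)g(w)|\le|g(v)|^2+|g(w)|^2$, we obtain
\[
\|Tg\|_{L^2(I)}\lesssim(1+|\mu|)^{-\theta}\|g\|_{L^2(I)}.
\]
Now apply Cauchy--Schwarz to $\int_Ig_1\,Tg_2$ and integrate in $y_3,\dots,y_d$, using $\|g_j\|_{L^1(I)}\le\|g_j\|_{L^2(I)}$.
\end{proof}

\section{Integrating over all dilations}\label{dilations}

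\begin{lemma}\label{integral}
Let $\nu$, $\bg\in\cn$, and $m$ be as in Theorem \ref{main}, and let $\theta>\frac1\nu$. For $\lambda\ge2$,
\[
\int_{(0,1)^d}\frac{\bt^{\bg/\nu}}{(1+\lambda M(\bt))^{\theta}}\,\frac{d\bt}{t_1\cdots t_d}\lesssim\lambda^{-\frac1\nu}\log^m\lambda .
\]
\end{lemma}

\begin{proof}
The region $t_j<1/\lambda$ contributes $O(\lambda^{-\gamma_j/\nu})$, which is acceptable because $\gamma_j\ge\nu/2>1$. In the remaining region put $\bt=e^{\bu}$, so that $\bu\in[-\log\lambda,0]^d$ and the measure becomes $d\bu$.

Let $k$ be the dimension of the smallest face containing $\bg$, with $k=d$ if $\bg$ is an interior point. Since $\bg$ is in the relative interior of this face, there are linearly independent $\bv_1,\dots,\bv_k$ with $\bg\pm\bv_i\in\cn$. Set
\[
s=\la\bg,\bu\ra,\qquad z_i=\la\bv_i,\bu\ra,\qquad\|\bzz\|=\max_{1\le i\le k}|z_i|,
\]
with $\|\bzz\|=0$ if $k=0$. Applying \eqref{dominate} to $\bg$ and $\bg\pm\bv_i$ gives
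\begin{equation}\label{gain}
M(\bt)\ge e^{s+\|\bzz\|}.
\end{equation}
In terms of $\tau=\lambda e^{s+\|\bzz\|}$, the integrand is therefore at most
\begin{equation}\label{product}
\lambda^{-\frac1\nu}\cdot e^{-\|\bzz\|/\nu}\cdot\frac{\tau^{1/\nu}}{(1+\tau)^{\theta}}.
\end{equation}

If $k=d$, then $z_1,\dots,z_d$ are linear coordinates on $\R^d$. The middle factor in \eqref{product} is integrable and the last is bounded, so the lemma holds with $m=0$.

If $k=\ell-1<d$, take a supporting hyperplane of $\cn$ at $\bg$. Its inner normal lies in $\R^d_\ge\setminus\{\bz\}$. This normal is orthogonal to every $\bv_i$ but not to $\bg$, whose components are positive. Hence $\bg,\bv_1,\dots,\bv_k$ are linearly independent, and there is a set $S$ of $d-\ell$ indices such that $s$, $\bzz$, and $(u_j)_{j\in S}$ are linear coordinates on $\R^d$. Integrate \eqref{product} in that order. The integral over $s\in\R$ contributes the constant $\int_0^\infty\tau^{1/\nu-1}(1+\tau)^{-\theta}\,d\tau<\infty$. The integral over $\bzz\in\R^k$ contributes another constant. Each $u_j\in[-\log\lambda,0]$ with $j\in S$ contributes a factor $\log\lambda$.
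\end{proof}

\section{Proof of the main theorem}\label{final}

Take $r$ from Lemma \ref{lower}, suppose that $\bg\in\cn$, and fix $\theta\in(\frac1\nu,\frac12)$. For $|\lambda|\le2$, \eqref{maineq} follows from H\"older's inequality, so let $|\lambda|\ge2$.

Denote the integrand of $\Lambda(\bff)$ by $G\in L^1(\R^d)$. For each $\byy\in I^d$ we have $\int_{\R^d}G(\bt\byy)\,d\bt=\Lambda(\bff)/(y_1\cdots y_d)$, and $G(\bt\byy)=0$ unless $\bt\in[-r,r]^d$. Integrating in $\byy$ yields
\begin{equation}\label{average}
\Lambda(\bff)=\frac1{\log^d(1+\delta)}\int_{U_r}\int_{I^d}e^{i\lambda M(\bt)\psi_{\bt}(\byy)}\chi(\bt\byy)\prod_{j=1}^df_j(t_jy_j)\,d\byy\,d\bt .
\end{equation}
Since $p_j\ge2$ and $\delta<1$, the functions $g_j(y)=f_j(t_jy)$ satisfy
\begin{equation}\label{holder}
\|g_j\|_{L^2(I)}\le\|g_j\|_{L^{p_j}(I)}\le|t_j|^{-1/p_j}\|f_j\|_{p_j}=|t_j|^{\gamma_j/\nu-1}\|f_j\|_{p_j}.
\end{equation}
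Apply Lemma \ref{single} to the inner integral in \eqref{average}, with $\mu=\lambda M(\bt)$. The resulting bound is even in each $t_j$, so
\[
|\Lambda(\bff)|\lesssim\prod_{j=1}^d\|f_j\|_{p_j}\int_{(0,1)^d}\frac{\bt^{\bg/\nu}}{(1+|\lambda|M(\bt))^{\theta}}\,\frac{d\bt}{t_1\cdots t_d}.
\]
Lemma \ref{integral} now gives \eqref{maineq}.

For the converse, suppose that $\chi(\bz)\ne0$ and $\bg\notin\cn$. By separation there is a vector $\bw$ with $\la\bg,\bw\ra<\inf_{\ba\in\cn}\la\ba,\bw\ra$, and necessarily $\bw\in\R^d_\ge$. After perturbing and rescaling $\bw$, we may assume that all $w_j>0$ and that
\[
\la\bg,\bw\ra<1<\min_{\ba\in\cv}\la\ba,\bw\ra .
\]
Let $\bt=\lambda^{-\bw}$, and let $f_j$ be the indicator function of $[0,t_j]$. As $\lambda\to+\infty$ we have $\bt\to\bz$ and $\lambda M(\bt)\to0$. Since $|\psi_{\bt}|\le A$ on $[0,1]^d$,
\[
\frac{\Lambda(\bff)}{\prod_j\|f_j\|_{p_j}}
=\bt^{\bg/\nu}\int_{[0,1]^d}e^{i\lambda M(\bt)\psi_{\bt}(\byy)}\chi(\bt\byy)\,d\byy
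=\lambda^{-\la\bg,\bw\ra/\nu}\big(\chi(\bz)+o(1)\big).
\]
Thus \eqref{maineq} fails for every $m$, and Theorem \ref{main} is proved. \qed

\begin{remark}\label{betterlog}
For $\bg$ on the boundary of $\cn$, the exponent $m=d-\ell$ can be replaced by $\sum_{j\in S}1/p_j'$, with $S$ as in the proof of Lemma \ref{integral}. Indeed, let $N_j(u)\le\|f_j\|_{p_j}$ be the $L^{p_j}$ norm of $f_j$ on $\{e^u\le|x|\le2e^u\}$. Then \eqref{holder} holds with $N_j(\log|t_j|)$ in place of $\|f_j\|_{p_j}$, and $\|N_j\|_{L^{p_j}(\R)}\le\|f_j\|_{p_j}$ by Fubini's theorem. Keep these factors for $j\in S$. By H\"older's inequality, each of the last integrations in Lemma \ref{integral} then contributes
\[
\int_{-\log\lambda}^0N_j(u_j)\,du_j\le(\log\lambda)^{1/p_j'}\|f_j\|_{p_j}.
\]
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\bg=\nu\bone$ is a boundary point of $\cn$, so only the sharpness needs proof. Suppose that \eqref{maineq} holds with exponent $m$, and normalize $\chi(\bz)=1$. Choose $\eta\in(0,r]$ with $\operatorname{Re}\chi\ge\frac12$ on $[0,\eta]^d$, and let each $f_j$ be the indicator function of $[0,\eta]$. We pass to a sublevel set estimate by the standard averaging in $\lambda$ (cf.\ \cite{CCW99}). For $\epsilon=e^{-R}$ with $R\ge1$,
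\[
\Big|\int_{[0,\eta]^d}\frac{\chi(\bx)\,d\bx}{1+(\phi(\bx)/\epsilon)^2}\Big|
=\Big|\frac\epsilon2\int_\R e^{-\epsilon|\lambda|}\Lambda(\bff)\,d\lambda\Big|
\lesssim\epsilon^{\frac1\nu}R^m .
\]
Lemma \ref{upper} gives $|\phi|\le AM$ on $U_\rho$. Hence $E=\{\bx\in(0,\eta]^d:M(\bx)\le\epsilon\}$ has measure $O(\epsilon^{1/\nu}R^m)$.

The inner normal cone of $\cn$ at $\bg$ lies in $\R_\ge^d$ and has dimension $d-\ell+1$. Its cross-section
\[
W=\{\bw:\la\bg,\bw\ra=1\le\la\ba,\bw\ra\text{ for all }\ba\in\cn\}
\]
is a convex set of dimension $d-\ell$, so $RW+[0,1]^d$ has measure $\gtrsim R^{d-\ell}$. The map $\bu\mapsto\eta e^{-\bu}$ sends $RW+[0,1]^d$ injectively into $E$, with absolute Jacobian $\eta^de^{-\la\bone,\bu\ra}\gtrsim\epsilon^{1/\nu}$. Thus $E$ has measure $\gtrsim\epsilon^{1/\nu}R^{d-\ell}$. Letting $R\to\infty$ gives $m\ge d-\ell$.
\end{proof}

\end{document}
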